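# The diameter gap for quotients of spheres, without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodski, Lange, Lytchak and Mendes proved that an isometric quotient of a unit sphere of dimension at least two is either a point or has diameter at least a universal constant. Their proof uses the classification of finite simple groups and a case analysis of representations of compact Lie groups. We give a short proof that uses neither.

## 1. Introduction

**Theorem** [GLLM]. *There is $\epsilon_0>0$ such that, for every $n\ge3$ and every group $G$ acting by isometries on the unit sphere $S^{n-1}$, the diameter of $S^{n-1}/G$ is either $0$ or at least $\epsilon_0$.*

**Previous work.** McGowan [M] treated free actions, and Greenwald [Gw] obtained a bound depending on $n$. Gauthier and Rossi [GR] treated unitary actions of connected groups, apart from spin representations. For finite groups, Green [Gr] proved the stronger bound $\pi/2-o(1)$ as $n\to\infty$.

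To my knowledge, the only proof of the full theorem is that of [GLLM]. It uses polar actions and normal subgroups to reduce to two situations.

- The first consists of seven families of representations. Three of them require weight computations and the focal radius estimate of Gorodski and Saturnino [GS].
- The second consists of groups that are finite modulo scalars. It requires the classification of finite simple groups, with degree bounds for the alternating groups and the sixteen families of Lie type. This part can be replaced by Green's theorem, which also depends on the classification.

The recent extension to symmetric spaces [CDZ] takes both [GLLM] and [Gr] as input.

**What is new.** The proof below uses no classification of finite simple groups, of simple Lie groups, or of their representations. One argument covers finite and positive-dimensional groups together. Given a non-transitive group with very dense orbits, we first isolate its scalars (§2). Then:

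1. The group has an invariant tensor of bounded order that the ambient classical group lacks. Otherwise its character would be nearly Gaussian, which integrality forbids (§3).
2. Density of orbits forces the first such tensor to be as evenly spread as a random tensor (§4).
3. A group preserving such a tensor has only $e^{O(n)}$ elements modulo scalars. This is too few for dense orbits (§5).

The proof is by contradiction and gives no numerical value of $\epsilon_0$.

Several short arguments are borrowed; each is credited and proved where it is used. Besides standard facts on finite groups and compact Lie groups, we quote only:

- the method of moments;
- Chebyshev's bound $O(x/\log x)$ for the number of primes up to $x$;
- Lévy's inequality: a $2$-Lipschitz function on $S^{n-1}$ exceeds its mean by $t$ with probability at most $2e^{-cnt^2}$, for an absolute $c>0$;
- for bounded $n$ only, a theorem of Montgomery and Zippin stated in §6.

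**Setup.** Replacing a group by the closure of its image does not change the diameter. So if the theorem fails, there is a sequence of closed groups $G\le O(V)$, with $V=\mathbb R^n$, that are not transitive on the unit sphere $S$ and satisfy
$$\varepsilon:=\operatorname{diam}(S/G)\to0.$$
Every $G$-orbit in $S$ is $\varepsilon$-dense. Greenwald's theorem, reproved in §6, gives $n\to\infty$.

We suppress the index of the sequence. The symbols $O(\cdot)$ and $o(\cdot)$ refer to it, and assertions are meant for all sufficiently late terms. Everything we prove applies equally to every subsequence.

We write $|\cdot|$ for the Euclidean norm of a tensor, $\|\cdot\|$ for the operator norm, and $g\cdot u$ for the action on tensors. On $\operatorname{End}V=V\otimes V$ this action is conjugation.

We need one volume estimate:
$$\text{covering } S \text{ by balls of radius }\eta\text{ takes at least }(2\eta)^{1-n}\text{ balls.}\tag{1}$$
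Indeed, if $N$ balls suffice, their doubles cover the shell $1\le|x|\le1+\eta$. Hence $N(2\eta)^n\ge n\eta\ge2\eta$.

## 2. Thin orbits and scalars

Call a set **thin** if, for every fixed $\eta>0$, it can be covered by $e^{o(n)}$ balls of radius $\eta$. Sets of at most $n$ points are thin, and so is the unit sphere of a space of dimension $o(n)$. By (1), no $G$-orbit in $S$ is thin. We now examine orbits of matrices.

**Lemma 1.** *If $u\in\operatorname{End}V$ has $|u|=1$ and a thin $G$-orbit, then $|u-Q/\sqrt n|=o(1)$ for some orthogonal matrix $Q$.*

*Proof.* Let $s_i$ be the singular values of $u$. Let $P$ be the spectral projection of $uu^T$ for the eigenvalues $s_i^2>1/n$, and let $r$ be its rank.

Fix $\eta>0$ and choose an $\eta$-net $g_1\cdot u,\dots,g_N\cdot u$ of the orbit, with $N=e^{o(n)}$. Put
$$f(x)=\max_j|(g_j\cdot P)x|^2,\qquad \bar f(x)=\int_Gf(gx)\,dg.$$
On $S$, each term of the maximum is $2$-Lipschitz with mean $r/n$. By Lévy's inequality and a union bound, $f$ has mean at most $r/n+o(1)$. The function $\bar f$ has the same mean. It is invariant and $2$-Lipschitz, so it varies by at most $2\varepsilon$ on $S$. Thus
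$$\bar f(x)\le(r/n+o(1))|x|^2\qquad\text{for all }x\in V.$$

Let $x_1,\dots,x_n$ be the columns of $u$. For every $g\in G$,
$$\sum_i f(gx_i)\ge\max_j|(g_j\cdot P)gu|^2=\max_j|(g_j\cdot P)(g\cdot u)|^2\ge|Pu|^2-2\eta.$$
Integrating over $G$ gives $|Pu|^2-r/n\le2\eta+o(1)$. Since $\eta$ is arbitrary, $\sum_i(s_i^2-1/n)_+=o(1)$. Also $\sum_i(s_i^2-1/n)=0$, so
$$\sum_i(s_i-n^{-1/2})^2\le\sum_i|s_i^2-1/n|=o(1).$$
Take $Q$ from the polar decomposition of $u$. ∎

The next proof is the classical argument that bounds the dimension of a real division algebra.

**Lemma 2.** *There are no five matrices $u_1,\dots,u_5$ with thin $G$-orbits and $\langle u_i,u_j\rangle=\delta_{ij}+o(1)$.*

*Proof.* Write $X\approx Y$ for $|X-Y|=o(\sqrt n)$. Call an orthogonal matrix $Q$ *tame* if $Q/\sqrt n$ has a thin orbit. Products and inverses of tame matrices are tame.

Suppose $Q,R$ are tame and $\langle Q,R\rangle=o(n)$. Lemma 1, applied to the normalization of $Q+R$, gives $(Q+R)^T(Q+R)\approx2$. That is,
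$$Q^TR\approx-R^TQ.\tag{2}$$

By Lemma 1, the $u_i$ would give tame matrices $Q_1,\dots,Q_5$ with pairwise inner products $o(n)$. Multiplying by $Q_5^{-1}$, assume $Q_5=1$. Then (2) gives $Q_i^T\approx-Q_i$ and $Q_iQ_j\approx-Q_jQ_i$ for distinct $i,j\le4$.

Hence $R=Q_1Q_2Q_3$ satisfies $R^T\approx R$ and $Q_4RQ_4^{-1}\approx-R$. The second relation gives $\operatorname{tr}R=o(n)$, so $R^T\approx-R$ by (2). Thus $R\approx0$, although $|R|=\sqrt n$. ∎

**The scalars $F$.** Among the $G$-invariant subspaces of $\operatorname{End}V$ of dimension at most $4$, let $F$ have the largest dimension. If $W$ is $G$-invariant and $\dim W=o(n)$, Lemma 2 gives $\dim(F+W)\le4$. Therefore
$$\text{every }G\text{-invariant }W\subset\operatorname{End}V\text{ of dimension }o(n)\text{ lies in }F.\tag{3}$$

Apply (3) to $\mathbb R1$, to $F^T$, and to the span of $FF$. This shows that $F$ is a unital algebra closed under transposition. By Lemma 1 it contains no nonzero orthogonal projection of rank at most $n/2$, so its symmetric elements are real scalars. In particular $X^TX$ is a scalar for every $X\in F$, and $F$ is a division algebra.

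Passing to a subsequence, $F$ is a fixed one of $\mathbb R,\mathbb C,\mathbb H$. In the operator norm, the group $U=F\cap O(V)$ is a unit sphere of dimension at most $3$.

**The group $H$.** The group $G$ normalizes $U$. Let $H$ be the centralizer of $F$ in the compact group $GU$; it contains $-1$. Every automorphism of the real algebra $F$ is inner, except conjugation on $\mathbb C$. So $UH$ has index at most $2$ in $GU$, and
$$G\subset UH\cup g_0UH\quad\text{for some }g_0\in O(V).\tag{4}$$

**Proposition 3.** *No unit vector of $V$, and no unit vector of $F^\perp\subset\operatorname{End}V$, has a thin $H$-orbit.*

*Proof.* Since $U$ has bounded covering numbers at each fixed scale, (4) shows that such a vector $u$ would have a thin $G$-orbit. This is impossible in $V$, so let $u\in F^\perp$.

By (3), the least dimension $m$ of a nonzero $G$-invariant subspace of $F^\perp$ tends to infinity. The operator
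$$v\mapsto\int_G\langle g\cdot u,v\rangle\,g\cdot u\,dg$$
on $F^\perp$ is positive semidefinite, has trace $1$, and commutes with $G$. Its norm is therefore at most $1/m$. Hence $\int_G\langle g\cdot u,u\rangle^2dg=o(1)$, and five independent random points of the orbit contradict Lemma 2. ∎

Applying this to the normalized $F^\perp$-component of a matrix, we obtain:

> **(∗)** A matrix lies in $F$ if its $H$-orbit has at most $n$ points or spans a space of dimension $o(n)$.

In particular, $F$ is the commutant of $H$.

Let $V'=V\otimes\mathbb C$ if $F=\mathbb R$. Otherwise let $V'$ be $V$ with the complex structure $\mathbf i\in F$. Then $V'$ is a faithful irreducible complex representation of $H$, of dimension at most $n$, on which $H\cap F$ acts by scalars. Let $\chi$ be its character.

Put $\Gamma=H\cap SU(V')$ if $F=\mathbb C$, and $\Gamma=H$ otherwise. Then
$$H=\Gamma\,(H\cap U),\qquad \#(\Gamma\cap F)\le n.$$
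If the Lie algebra $\mathfrak h$ of $H$ lies in $F$, it consists of skew central elements of $F$. Hence
$$\mathfrak h\subset F\ \Longrightarrow\ \Gamma\text{ is finite}.\tag{5}$$

## 3. A non-classical invariant exists

The standard basis of $F$, a subset of $\{1,\mathbf i,\mathbf j,\mathbf k\}$, consists of mutually perpendicular orthogonal matrices. For even $d$, form a **pairing tensor** in $V^{\otimes d}$ by splitting the $d$ slots into pairs and placing one of these basis elements on each pair. There are $(d-1)!!\,(\dim F)^{d/2}$ pairing tensors, each of squared norm $n^{d/2}$.

Distinct pairing tensors with the same splitting are perpendicular. For different splittings, the inner product is a product of at most $d/2-1$ traces of orthogonal matrices, one for each cycle in the union of the splittings. It is therefore at most $n^{d/2-1}$ in absolute value. So, for fixed $d$,
$$\text{the Gram matrix of the pairing tensors is }n^{d/2}(1+o(1)).\tag{6}$$

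Call their linear combinations **classical**. Classical tensors are invariant under the centralizer $K$ of $F$ in $O(V)$. This group contains $H$ and is $O(n)$, $U(n/2)$ or $Sp(n/4)$. Since $-1\in H$, there are no nonzero $H$-invariants of odd order.

**Proposition 4.** *For some fixed $d$, along a subsequence, $H$ has a non-classical invariant in $V^{\otimes d}$.*

Sharp results of this kind were obtained from the classification by Guralnick and Tiep [GT]. We use instead the argument behind Burnside's theorem on zeros of characters [I, Chapter 3].

*Proof.* Suppose that, for each fixed $d$, all invariants of order $d$ are eventually classical.

*Step 1: $\Gamma$ is finite.* Let $\mathfrak s$ be the projection of $\mathfrak h$ to $F^\perp$. It lies in the simple Lie algebra $[\mathfrak k,\mathfrak k]$, which is $\mathfrak{so}(n)$, $\mathfrak{su}(n/2)$ or $\mathfrak{sp}(n/4)$.

It also lies in the Lie algebra $\mathfrak g$ of $G$. Indeed $\mathfrak h\subset\mathfrak g+F$, and by (3) each irreducible $G$-summand of $\mathfrak g$ lies in $F$ or in $F^\perp$, according to whether its dimension is at most $4$ or not.

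The orthogonal projection onto $\mathfrak s$ is an $H$-invariant tensor of order $4$, hence is $K$-invariant. So $\mathfrak s$ is an ideal of $[\mathfrak k,\mathfrak k]$. If it were nonzero, $G$ would contain $SO(n)$, $SU(n/2)$ or $Sp(n/4)$ and would be transitive. Thus $\mathfrak s=0$, and (5) applies.

*Step 2: $|\chi|$ has a Gaussian limit.* Counting invariants with (6) gives, for each fixed $k$,
$$\int_H(\operatorname{tr}_Vh)^{2k}\,dh=(2k-1)!!\,(\dim F)^k.$$
For $F=\mathbb R$ or $\mathbb H$, we have $\operatorname{tr}_V=\chi$ or $2\chi$ respectively, so $\int|\chi|^{2k}=(2k-1)!!$. For $F=\mathbb C$, we have $\operatorname{tr}_V=\chi+\bar\chi$ and $U\subset H$. The left side is then $\binom{2k}k\int|\chi|^{2k}$, so $\int|\chi|^{2k}=k!$.

By the method of moments, $|\chi|$ converges in distribution to $|Z|$, where $Z$ is a standard real or complex Gaussian. The distribution of $|\chi|$ is the same on $\Gamma$ as on $H$, and its second moment is $1$. Hence, on $\Gamma$,
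$$\Pr(\chi\ne0)\to1,\qquad \mathbb E|\chi|\to\mathbb E|Z|<1.\tag{7}$$

*Step 3: integrality.* Consider the product of $|\chi(g)|^2$ over all $g\in\Gamma$ with $\chi(g)\ne0$. It is a positive algebraic integer. A Galois automorphism replaces $\chi(g)$ by $\chi(g^s)$, with $s$ coprime to $\#\Gamma$, and so permutes the factors. The product is therefore a positive integer.

By the AM–GM inequality, the mean of $|\chi|$ over its support is at least $1$. That is, $\mathbb E|\chi|\ge\Pr(\chi\ne0)$, contradicting (7). ∎

## 4. The first non-classical invariant is evenly spread

Take the least $d$ in Proposition 4 and pass to the corresponding subsequence. Then $d$ is even, and $d\ge4$ by (∗). Fix an $H$-invariant $T\in V^{\otimes d}$ with $|T|=1$ that is perpendicular to all classical tensors.

Call a tensor **traceless** if contracting any two slots against any element of $F$ gives zero. The tensor $T$ is traceless: such a contraction is classical by minimality of $d$, and is also perpendicular to all classical tensors.

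For a partition $\pi$ of the $d$ slots into $k$ blocks, put
$$\|T\|_\pi=\max\langle T,u_1\otimes\dots\otimes u_k\rangle,$$
where $u_j$ ranges over unit tensors on the $j$th block.

**Proposition 5.** *If $\pi$ has $k$ blocks, then $\|T\|_\pi^2=O(n^{1-k})$.*

*Proof.* We use induction on $k$. The case $k=1$ is trivial, so let $k\ge2$.

*Case 1: some block, say the last, has size $1$ or $2$.* We use a Gaussian packing argument of Latała [L, §3]. Put $M=\|T\|_\pi$, and suppose that $M^2n^{k-1}\to\infty$ along a subsequence.

For $u=(u_1,\dots,u_{k-1})$, let $\Lambda(u)$ be the contraction of $T/M$ with these tensors. Let $Y$ be the set of values of $\Lambda$ on tuples of unit tensors. Then $Y$ is $H$-invariant and contains a unit vector. It lies in $V$ or, by tracelessness, in $F^\perp$. We show that $Y$ is thin, contradicting Proposition 3.

Let $\gamma=(\gamma_1,\dots,\gamma_{k-1})$ consist of independent standard Gaussian tensors. In a tuple of unit tensors, replace $j\ge1$ of the $u_i$ by the corresponding $\gamma_i$. The resulting value of $\Lambda$ has expected squared norm at most $\|T\|_{\pi'}^2/M^2$, where $\pi'$ merges those $j$ blocks with the last. By induction this is $o(n^j)$.

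Choose $q=o(n)$ large enough that these finitely many bounds are $o(q^j)$. Multilinear expansion gives
$$\mathbb E\,|\Lambda(u+\gamma/\sqrt q)-\Lambda(u)|=o(1),$$
uniformly over tuples $u$ of unit tensors.

Fix $\eta>0$. The set $\Omega_u=\{z:|\Lambda(z)-\Lambda(u)|<\eta\}$ then has probability at least $1/2$ under the law of $u+\gamma/\sqrt q$. The density of this law with respect to the law $\mu$ of $\gamma/\sqrt q$ has squared $L^2(\mu)$-norm $e^{(k-1)q}$. By Cauchy–Schwarz,
$$\mu(\Omega_u)\ge\tfrac14e^{-(k-1)q}.$$
Points of $Y$ at distance at least $2\eta$ give disjoint sets $\Omega_u$. So a $2\eta$-separated subset of $Y$ has at most $4e^{(k-1)q}=e^{o(n)}$ points, and $Y$ is thin.

*Case 2: every block has size at least $3$.* We first show that a nonzero $H$-invariant space $W\subset V^{\otimes a}$ of traceless tensors satisfies, for a constant $c>0$,
$$\dim W\ge cn^a\ \text{ if }2a<d,\qquad \dim W\ge cn^{a-2}\ \text{ if }2a=d.\tag{8}$$

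Suppose $2a<d$. The orthogonal projection $P$ onto $W$ is an invariant of order $2a$, hence classical. Let $B$ be a pairing tensor of order $2a$. If $B$ pairs two slots in the same half, then $\langle P,B\rangle=0$ by tracelessness. Otherwise $B$ is an orthogonal operator on $V^{\otimes a}$, so $|\langle P,B\rangle|\le\dim W$. By (6),
$$\dim W=|P|^2=O(n^{-a})\sum_B\langle P,B\rangle^2=O(n^{-a})(\dim W)^2.$$
This gives the first bound. If $2a=d$, contract the last slot of $W$ against all vectors. The results span a nonzero invariant traceless subspace of $V^{\otimes(a-1)}$ of dimension at most $n\dim W$. So the second bound follows from the first.

Now merge the $\lfloor k/2\rfloor$ smallest blocks into one, of size $a\le d/2$, and merge the remaining blocks into another. This makes $T$ a matrix whose largest singular value is at least $\|T\|_\pi$. The corresponding singular space $W\subset V^{\otimes a}$ is invariant and traceless. Since $|T|=1$, we have $\|T\|_\pi^2\le1/\dim W$.

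Finally, $a\ge3\lfloor k/2\rfloor\ge k-1$. If $2a=d$, then also $a-2\ge3k/2-2\ge k-1$. So (8) gives the result. ∎

## 5. The group is too small

**Lemma 6.** *There is a constant $C$ with the following property. In any finite abelian group $A\le H$, a subset whose elements are at mutual operator distance at least $1/2$ has at most $n^C$ elements.*

*Proof.* We may assume $-1\in A$. Write $T(x)$ for the contraction of $T$ with $x$ in the first slot. Since $V$ is irreducible, $|T(x)|^2=|x|^2/n$.

*Step 1: comparison of norms.* By Proposition 5 with $k=3$, contracting $T(x)$ with $y$ in any further slot gives a tensor of norm $O(1/n)|x||y|$. So for $|x|=1$ and $h\in H$, applying $h-1$ to one slot of $T(x)$ gives a tensor of norm $O(1/n)|h-1|$. Changing one slot at a time, we get
$$n^{-1/2}|hx-x|=|h\cdot T(x)-T(x)|=O(1/n)\,|h-1|.$$
Thus
$$\|h-1\|=O(n^{-1/2})\,|h-1|\qquad\text{for all }h\in H.\tag{9}$$

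*Step 2: a well-conditioned average of $A$.* Choose an orthonormal basis $e_1,\dots,e_n$ of $V\otimes\mathbb C$ with $ae_i=\alpha_i(a)e_i$ for $a\in A$. Let $n_\beta$ be the multiplicity of the character $\beta$ among the $\alpha_i$. Define functions on $A$ by
$$\sigma=\sum_\beta\sqrt{n_\beta/n}\;\beta,\qquad \tau=\frac1n\sum_i\alpha_i.$$
Both are real, because $n_{\bar\beta}=n_\beta$. Writing $\mathbb E_A$ for the uniform average, we have $\mathbb E_A\sigma^2=1$, $\sigma^2\le n$ and $|\tau|\le1$.

Extend $T$ to a complex multilinear form. By Proposition 5 with $k=d$, applied to real and imaginary parts, there is a constant $\kappa$ such that $|T(z_1,\dots,z_d)|^2\le\kappa n^{1-d}$ for all complex unit vectors $z_j$.

Fix $i_1,\dots,i_{d-2}$ and put $\theta=\alpha_{i_1}\cdots\alpha_{i_{d-2}}$. The matrix
$$X_{jl}=T(e_{i_1},\dots,e_{i_{d-2}},e_j,e_l)$$
has $\|X\|^2\le\kappa n^{1-d}$. By invariance, $X_{jl}=0$ unless $\theta\alpha_j\alpha_l=1$. Hence
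$$\operatorname{rank}X\le\sum_{\theta\beta\beta'=1}\min(n_\beta,n_{\beta'})\le\sum_{\theta\beta\beta'=1}\sqrt{n_\beta n_{\beta'}}=n\,\mathbb E_A[\sigma^2\theta].$$
It follows that $|X|^2\le\kappa n^{2-d}\,\mathbb E_A[\sigma^2\theta]$. Summing over $i_2,\dots,i_{d-2}$ gives
$$\frac1n=|T(e_{i_1})|^2\le\frac\kappa n\,\mathbb E_A[\sigma^2\tau^{d-3}\alpha_{i_1}].$$
So the matrix
$$D=\mathbb E_A[\sigma(a)^2\tau(a)^{d-3}a]$$
is diagonal in the basis $(e_i)$, with all diagonal entries at least $1/\kappa$.

*Step 3: sampling.* This is the argument of Croot and Sisask [CS]. Choose $a\in A$ with density $\sigma^2$, and multiply it by a random sign of conditional mean $\tau(a)^{d-3}$. The result is a random element $b\in A$ with mean $D$. Its density with respect to the uniform measure is at most $2n$.

For $t$ independent copies, $\mathbb E|\frac1t\sum_jb_j-D|^2\le n/t$. So the set
$$\Omega=\Big\{(b_1,\dots,b_t)\in A^t:\ \Big|\frac1t\sum_jb_j-D\Big|\le\sqrt{2n/t}\Big\}$$
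has probability at least $1/2$. It therefore occupies a proportion at least $\frac12(2n)^{-t}$ of $A^t$.

Suppose the diagonal translates $a\Omega$ and $a'\Omega$ meet. Then $|(a-a')D|\le2\sqrt{2n/t}$, so $|a-a'|\le2\kappa\sqrt{2n/t}$. By (9), this forces $\|a-a'\|<1/2$ once $t$ is a large enough constant.

A set as in the lemma therefore gives disjoint translates of $\Omega$, and has at most $2(2n)^t$ elements. ∎

**Lemma 7.** *The group $\Gamma$ is finite, and its abelian subgroups have order at most $n^{C+1}$.*

*Proof.* Let $r$ be the rank of $H$. A maximal torus contains a subgroup $(\mathbb Z/2)^r$ whose elements are at mutual distance $2$. Lemma 6 gives $r=O(\log n)$.

The dimension of a compact Lie group is polynomially bounded in its rank. Indeed, the cosine between distinct roots takes one of eight values. So each normalized root is separated from all the others by a polynomial of degree $8$, and there are at most $\binom{r+8}8$ roots. Thus $\dim\mathfrak h=o(n)$. By (∗) and (5), $\Gamma$ is finite.

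Next we use the commutator argument of Bieberbach and Frobenius. Suppose some $g\in\Gamma\setminus F$ has $\|g-1\|<1/2$, and choose $g$ with this distance minimal. Any two conjugates $a,b$ of $g$ satisfy
$$\|aba^{-1}b^{-1}-1\|\le2\|a-1\|\,\|b-1\|<\|g-1\|.\tag{10}$$
Their commutator thus lies in $F$, so $aba^{-1}=\zeta b$ on $V'$ for a scalar $\zeta$. Since $\|b-1\|<1/2$, we have $\chi(b)\ne0$, and taking traces gives $\zeta=1$.

So the conjugates of $g$ commute. Their joint spectral projections on $V\otimes\mathbb C$ number at most $n$ and are permuted by $H$. By (∗), the real and imaginary parts of these projections lie in $F$. Then $g\in F$, a contradiction.

Consequently, elements in different cosets of $\Gamma\cap F$ are at distance at least $1/2$. Now use Lemma 6 and $\#(\Gamma\cap F)\le n$. ∎

**Lemma 8.** $\#\Gamma=e^{O(n)}$.

*Proof.* Let $P$ be a nontrivial Sylow $p$-subgroup, and let $A$ be a maximal abelian normal subgroup of $P$. Then $A$ is its own centralizer in $P$, so $P/A$ embeds in $\operatorname{Aut}A$. Since $A$ is generated by at most $\log_p\#A$ elements, $\#P\le(\#A)^{1+\log_p\#A}$. By Lemma 7, uniformly in $p$,
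$$\log\#P=O(\log^2n/\log p).\tag{11}$$

Chebyshev's bound gives $\sum_{p\le n+1}1/\log p=O(n/\log^2n)$, by splitting the sum at $\sqrt n$. So the primes $p\le n+1$ contribute $O(n)$ to $\log\#\Gamma$. By (11), it remains to show that the number $\ell$ of larger primes dividing $\#\Gamma$ is bounded. We use a variant of an argument of Blichfeldt (see [I, Chapter 14]).

Write $\Sigma=(\mathbb Z/\#\Gamma)^\times=\prod_p\Sigma_p$ by the Chinese remainder theorem. This group acts on the irreducible characters of $\Gamma$ by $\chi^s(g)=\chi(g^s)$. If $p>n+1$ divides $\#\Gamma$, then $\Sigma_p$ does not fix $\chi$. Otherwise an element of order $p$ would have all $p-1>n$ primitive $p$th roots of unity as eigenvalues on $V'$.

A random character of $\Sigma/\operatorname{Stab}(\chi)$ is thus nontrivial on each such $\Sigma_p$ with probability at least $1/2$. Choose a character $\omega$ that is nontrivial on at least $\ell/2$ of them. By linear independence of irreducible characters, there is $g\in\Gamma$ with
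$$\sum_{s\in\Sigma}\omega(s)\chi(g^s)\ne0.$$

If $p$ does not divide the order of $g$, then $g^s$ is constant on cosets of $\Sigma_p$. Since the sum is nonzero, $\omega$ must then be trivial on $\Sigma_p$. Hence the order of $g$ is at least $n^{\ell/2}$, and Lemma 7 gives $\ell\le2C+2$. ∎

**Proof of the theorem.** Fix $\eta>0$. Since $UH=U\Gamma$, (4) shows that a $G$-orbit in $S$ is covered by $O_\eta(\#\Gamma)$ balls of radius $\eta$. Once $\varepsilon<\eta$, the doubled balls cover $S$. By (1) and Lemma 8,
$$(4\eta)^{1-n}\le O_\eta(1)\,e^{C'n},$$
where $C'$ does not depend on $\eta$. For $4\eta<e^{-C'}$, this is impossible as $n\to\infty$. ∎

## 6. Bounded dimension

For completeness we justify the assumption $n\to\infty$. This is Greenwald's theorem [Gw], and the argument is a version of the compactness proofs in [Gw, GLLM].

Suppose $n\ge3$ is constant along a subsequence. We may assume that $G$ converges in the Hausdorff metric to a closed subgroup $L\le O(n)$, which is transitive on $S$. The Montgomery–Zippin theorem [MZ] says that a closed subgroup contained in a sufficiently small neighbourhood of $L$ is conjugate into $L$ by an element close to the identity. So we may assume $G\le L$.

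The Haar measure of $G$ converges weakly to that of $L$. Integrating $(\operatorname{tr}\operatorname{Ad})^2$ shows that $G$ and $L$ eventually have the same commutant on the Lie algebra $\mathfrak l$. Hence $\mathfrak g$ is an ideal of $\mathfrak l$.

Suppose that, along a subsequence, $\mathfrak g$ does not contain some fixed simple ideal $\mathfrak a$. Then $\mathfrak g$ centralizes $\mathfrak a$. So $G\cap L^0$ acts on $\mathfrak a$ through finite groups, which become dense in the adjoint group of $\mathfrak a$. In each finite group, choose $a\ne1$ closest to $1$. By the first inequality in (10), $a$ commutes with every element $b$ satisfying $\|b-1\|<1/2$. A limit of $(a-1)/\|a-1\|$ is then a nonzero central element of $\operatorname{ad}\mathfrak a$, which is impossible.

Thus $G$ eventually contains $L'=[L^0,L^0]$. The space $S/L'$ is homogeneous under the torus $L^0/L'$, so it is a torus. It is also simply connected, because $S$ is simply connected and the bundle $S\to S/L'$ has connected fibres. So it is a point, and $G$ is transitive, a contradiction. ∎
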